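\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The Hausdorff measure of $\Lambda$-Fleming-Viot supports at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_t$ be a $\Lambda$-Fleming-Viot process with Brownian mutation in $\R^d$, $d\ge3$, where $\Lambda$ satisfies a lower scaling condition. Under mild conditions on the gauge $h$, we prove that the $h$-Hausdorff measure of the support of $Z_t$ equals one deterministic constant $c(h)\in[0,\infty]$ simultaneously for all $t>0$. When $c(h)$ is finite, the restriction of the Hausdorff measure to the support is $c(h)Z_{t-}$ for all $t>0$. An explicit series determines $c(h)$ up to a bounded factor. This yields the exact gauge whenever $\Lambda(\{0\})>0$, a zero-infinity test for the Beta coalescents, and a criterion for the existence of an exact gauge.
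\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
A $\Lambda$-Fleming-Viot process describes the distribution of types in a large neutral population of constant size. Its genealogy is the $\Lambda$-coalescent \cite{Pit}, in which many ancestral lines may merge at once. When types lie in $\R^d$ and mutate as Brownian motions, the state $Z_t$ is a random probability measure. We study the size of its closed support $S(Z_t)$ and the way $Z_t$ is spread over it.

For super-Brownian motion with binary branching these questions have classical answers. Perkins \cite{P88,P89} showed that for $d\ge3$ the process lies, at all positive times, between two constant multiples of the Hausdorff measure with gauge $r^2\log\log(1/r)$ on its support. Dawson and Perkins \cite{DP} obtained equality at fixed times, and Le Gall and Perkins \cite{LGP} treated $d=2$.

Less is known for Fleming-Viot processes, which lack the branching property. Dawson and Hochberg \cite{DH} proved compactness of the support in the Kingman case. For a class of coalescents with multiple collisions, Liu and Zhou \cite{LZ12,LZ15,LZ22} obtained compactness, moduli of continuity and bounds on the Hausdorff dimension. Hughes and Zhou \cite{HZ} proved that the support propagates instantaneously when the mutation has jumps. They asked whether the ancestral decomposition could also give analogues of Perkins' Hausdorff measure theorems.

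We answer this question for $d\geq3$ and for every $\Lambda$ satisfying a lower scaling condition. The Hausdorff measure of the support turns out to be a conserved quantity, with no exceptional times, although $Z$ has a dense set of jumps in general. Whether it is zero, finite or infinite is decided by one series.

\subsection{Statement of main results}
Let $\Lambda$ be a finite measure on $[0,1)$ with total mass $\sigma>0$, and put
\[
\psi(u)=\int (e^{-uy}-1+uy)\,y^{-2}\Lambda(dy),
\]
where the integrand is $u^2/2$ at $y=0$. We assume throughout that $d\ge3$ and that, for some $\alpha\in(1,2]$ and $c>0$,
\begin{equation}\label{H}
\psi(\lambda u)\ge c\lambda^\alpha\psi(u)\qquad\text{for all }\lambda,u\ge1 .
\end{equation}
This holds with $\alpha=2$ if $\Lambda(\{0\})>0$. It also holds for the Beta$(2-\alpha,\alpha)$ coalescents with $1<\alpha<2$, and whenever $\psi$ is regularly varying with index greater than one. Let $Z$ be the $\Lambda$-Fleming-Viot process with standard Brownian mutation, started from any probability measure $\mu$.

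A \emph{gauge} is a continuous nondecreasing function $h$ with $h(0)=0$ and $h>0$ on $(0,\infty)$. We write $\cH^h_\delta(A)$ for the infimum of $\sum h(\diam U_i)$ over countable covers of $A$ by sets of diameter less than $\delta$, and $\cH^h=\lim_{\delta\downarrow0}\cH^h_\delta$. A gauge is \emph{regular} if $h(r)/r^d$ is nonincreasing. This costs little generality. The function $h^*(r)=\inf_{0<\theta\le1}\theta^{-d}h(\theta r)$ is either zero or a regular gauge, and subdividing cubes shows that $\cH^{h^*}\le\cH^h\le C_d\cH^{h^*}$. A gauge is \emph{exact} if $0<\cH^h(S(Z_t))<\infty$ with positive probability for some fixed $t>0$.

For $s,x>0$ let $z=z(s,x)>0$ be the unique solution of
\begin{equation}\label{defz}
sF(z,x)=1,\qquad F(z,x):=\int\big(e^{z(1\wedge y/x)}-1\big)\,y^{-1}\Lambda(dy),
\end{equation}
where the integrand is $z/x$ at $y=0$. Put $q(s,x)=e^{-z(s,x)}$, which is nonincreasing in $x$, and define
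\[
\lambda(h)=\inf\Big\{\lambda>0:\ \sum_{n\ge1}q\big(4^{-n},\lambda h(2^{-n})\big)<\infty\Big\}\in[0,\infty].
\]

\begin{theorem}\label{main}
Let $h$ be a regular gauge with $h(r)/r^d\to\infty$ as $r\downarrow0$. There is a constant $c(h)\in[0,\infty]$, not depending on $\mu$, such that for each $t>0$, almost surely,
\begin{equation}\label{identity}
\cH^h(S(Z_t))=c(h),\qquad\text{and}\qquad \cH^h(\,\cdot\cap S(Z_t))=c(h)Z_{t-}\ \text{ if }c(h)<\infty .
\end{equation}
For a constant $C$ depending only on $\Lambda$ and $d$,
\begin{equation}\label{test}
C^{-1}/\lambda(h)\le c(h)\le C/\lambda(h).
\end{equation}
If moreover $h(r)=O(r^\gamma)$ for some $\gamma>0$, then almost surely \eqref{identity} holds for all $t>0$.
\end{theorem}

The left limit in \eqref{identity} cannot be replaced by $Z_t$, which has an atom at each jump time. The series in \eqref{test} has the following consequences.

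\begin{theorem}\label{cases}
Let $\kappa_\psi=\limsup_{u\to\infty}\psi(2u)/\psi(u)$, which is at most $4$.
\begin{enumerate}
\item[(a)] If $\Lambda(\{0\})>0$ and $h(r)=r^2\log\log(1/r)$ for small $r$, then $0<c(h)<\infty$.
\item[(b)] If $\kappa_\psi<4$ and $h$ is regular with $h(r)/r^d\to\infty$, then $c(h)=\infty$ or $c(h)=0$ according as $\int_0^1 r\,h(r)\,\psi(1/h(r))\,dr$ is finite or infinite.
\item[(c)] If $d>2/(\alpha-1)$, an exact gauge exists if and only if $\kappa_\psi=4$. It can then be chosen to satisfy all the hypotheses of Theorem~\ref{main}.
\end{enumerate}
\end{theorem}

For the Beta$(2-\alpha,\alpha)$ coalescent the integral in (b) is comparable to $\int_0^1 r\,h(r)^{1-\alpha}dr$. For example, let $d\ge 2/(\alpha-1)$ and
\[
h(r)=\big(r^2\log(1/r)\big)^{1/(\alpha-1)}\big(\log\log(1/r)\big)^u .
\]
Then the support has infinite measure at all times if $u>1/(\alpha-1)$, and zero measure at all times otherwise. This includes the critical dimension.

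\subsection{Further discussion}
The closest earlier results with heavy-tailed reproduction concern random trees. Duquesne and Le Gall \cite{DLG} conjectured a test like (b) for stable trees and their level sets. They proved the infinite half, and the zero half for gauges with a negative power of $\log\log$. Duquesne \cite{Duq} excluded regularly varying exact gauges. For Galton-Watson boundaries, Watanabe \cite{Wat} found a dichotomy like (c), after removing an exceptional set of thin points; our irregular gauges are in the spirit of his. Condition \eqref{H} is the one used for packing measures in \cite{DD}. For jump motions, supports do have exceptional times; see \cite{HM}.

The obstacle in \cite{DLG,Duq,Wat} is that thin points, which carry no mass, might carry Hausdorff measure. We avoid these points by following the sum of the Hausdorff contents of the ancestral families backwards in time. The sum decreases at each merger, and Jensen's inequality bounds its mean decrease from below by the tail of a family size. Minimal cut sums on random trees go back at least to Falconer \cite{Fal}. Our lower bound uses the usual tree expansion of moments. To pass to all times we compare conditional expectations of the content along a chain of times increasing to $t$. The increments are controlled in a finite Moran model by bounded differences \cite{McD}.

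We do not treat $d=2$ or measures $\Lambda$ violating \eqref{H}, and we identify $c(h)$ only up to a bounded factor.

\subsection{Organization of the paper}
Section~\ref{s2} contains the estimates on $\Lambda$-coalescents. Section~\ref{s3} describes the lookdown construction and proves a uniform-in-time inequality for the Moran model. The theorems are proved in Section~\ref{s4}.

\section{$\Lambda$-coalescents}\label{s2}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Lambda$ and $d$, and $\asymp$ means comparison up to such constants. We put $r_n=2^{-n}$, $s_n=4^{-n}$, $\Gamma=4^{1/(\alpha-1)}$ and
\[
\bL(x)=\int_{(x,\infty)}y^{-1}\Lambda(dy),\qquad L(x)=\int\frac{\Lambda(dy)}{x\vee y}=\bL(x)+\frac{\Lambda([0,x])}{x}.
\]
Since $e^{-y}-1+y\asymp y\wedge y^2$, we have $\psi(u)\asymp uL(1/u)$. Also $L(x)\le\sigma/x$, with equality for $x\ge1$. Thus \eqref{H} gives
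\begin{equation}\label{Lscale}
\lambda^{-1}L(x)\le L(\lambda x)\le C\lambda^{1-\alpha}L(x)\qquad(x>0,\ \lambda\ge1).
\end{equation}
Define $v(s)$ by $\int_{v(s)}^\infty du/\psi(u)=s$. By \eqref{Lscale},
\begin{equation}\label{vscale}
sL(1/v(s))\asymp1,\qquad c\lambda v(s)\le v(s/\lambda)\le C\lambda^{1/(\alpha-1)}v(s)\qquad(\lambda\geq1).
\end{equation}

We use the Poisson construction of the coalescent $\Pi$; see \cite{Pit,Ber}. Blocks are ranked by their least elements. \emph{Events of size} $y>0$ occur at rate $y^{-2}\Lambda(dy)$. At such an event each block is selected independently with probability $y$, and the selected blocks merge. In addition each pair of blocks merges at rate $\Lambda(\{0\})$, in an event of size zero. Lineage $i$ \emph{takes part} in an event if the block containing $i$ is selected. It takes part in events of size greater than $x$ at rate $\bL(x)$.

Berestycki, Berestycki and Limic \cite{BBL} proved that $\#\Pi(s)/v(s)\to1$ in every $L^p$ as $s\downarrow0$. Hence
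\begin{equation}\label{blocks}
\E\,\#\Pi(s)\le Cv(s),\qquad \E(\#\Pi(s))^2\le Cv(s)^2\qquad(s\le1).
\end{equation}
For $s<s'$, the partition $\Pi(s')$ is obtained by grouping the blocks of $\Pi(s)$ according to an independent copy of $\Pi(s'-s)$. It follows that
\begin{equation}\label{submult}
\bP(\#\Pi(js)>m)\le\bP(\#\Pi(s)>m)^j\qquad(j\in\N).
\end{equation}
Let $(P_j)$ be the asymptotic frequencies of that copy. By Kingman's paintbox theorem, given $(P_j)$ the blocks of $\Pi(s)$ fall independently into box $j$ with probability $P_j$. We write $|B|$ for the frequency of a block $B$, and $Y(s)$ for the frequency of the block of $\Pi(s)$ containing $1$. Then $\E\sum_jP_jf(P_j)=\E f(Y(s'-s))$.

\begin{lemma}\label{qlemma}
For $s,x,u,\zeta>0$ and integers $j\ge0$:
\begin{enumerate}
\item[(a)] $s\bL(x)/(1+s\bL(x))\le q(s,x)\le sL(x)$, and $z(s,x)\le1/(sL(x))$;
\item[(b)] $q(4^{-j}s,x)\le e^{1-j}(1\vee sL(x))\,q(s,x)$;
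\item[(c)] if $4sL(u)\le1$, then $q(s,\zeta u)\le e^{-\zeta}+2s\bL(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $\max\{zL(x),(e^z-1)\bL(x)\}\le F(z,x)\le(e^z-1)L(x)$, which gives (a). If $z\ge1$, then $F(z+1,x)\le(e+1)F(z,x)$, so $z(s,x)\ge1$ implies $z(4^{-j}s,x)\ge z(s,x)+j$. If $z(s,x)<1$, then $q(s,x)>1/e$ and we use (a). This proves (b). For (c), suppose that $z=z(s,\zeta u)<\zeta$. Splitting \eqref{defz} at $y=u$ gives $1\le2s\Lambda([0,u])/u+e^zs\bL(u)\le\frac12+e^zs\bL(u)$.
\end{proof}

We shall expand moments over genealogies. Given a deterministic function $x(a)$ on $(0,s]$, call a lineage \emph{light} if at no time $a\le s$ it takes part in an event of size greater than $x(a)$. The genealogy of finitely many lineages up to time $s$ is a forest with labelled leaves. Fix such a forest, in which the internal vertex $\mathsf v$ has $j_{\mathsf v}+1\ge2$ children. The probability that the lineages are all light and form this forest, with merger times in $da_{\mathsf v}$, is at most
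\begin{equation}\label{history}
\prod_{\mathsf v}\Big(\int_{[0,x(a_{\mathsf v})]}y^{j_{\mathsf v}-1}\Lambda(dy)\Big)da_{\mathsf v},
\end{equation}
because the integrals bound the merger rates and the holding factors are at most one. A tree with labelled leaves has $\prod_{\mathsf v}(j_{\mathsf v}+1)!$ plane embeddings. There are at most $16^n$ plane trees with $n+1$ leaves and no vertex having a single child, and $\sum j_{\mathsf v}=n$ in each. Therefore, summing over trees with $n+1$ labelled leaves,
\begin{equation}\label{count}
W_j\le j!\,\kappa^j\ \text{ for all }j\ge1\quad\Longrightarrow\quad\sum_{\text{trees}}\prod_{\mathsf v}W_{j_{\mathsf v}}\le(n+1)!\,(16\kappa)^n .
\end{equation}

The next lemma explains the role of $q$.

\begin{lemma}\label{tail}
For $s\le1$ and $x>0$ we have $\bP(Y(s)>cx)\ge c\,q(s,x)-C\sqrt s$.
\end{lemma}

\begin{proof}
Write $z=z(s,x)$ and $q=e^{-z}$. Let $\eps\in(0,1/7]$ be an absolute constant, fixed at the end.

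If $z\le1/\eps$, then $sL(x)\ge e^{-1/\eps}$, so $x\le C/v(s)$ by \eqref{Lscale} and \eqref{vscale}. For small $c$ we get $\bP(Y(s)\le cx)\le cx\,\E\#\Pi(s)\le1/2$. If $xz>1$, then $q\le\min(e^{-1/x},\sigma s/x)\le\sqrt{\sigma s}$. So assume that $z>1/\eps$ and $xz\le1$.

Suppose first that the sizes $y>\eps x$ contribute at least half of the integral in \eqref{defz}. Then $s\bL(\eps x)\ge q/2$. At an event of size $y$, the union of the selected blocks has a frequency $V$ with mean $y$. By exchangeability, it contains $1$ and has $V>y/2$ with probability $\E[V;V>y/2]\ge y/2$. Decompose according to the last event of size greater than $\eps x$ in which lineage $1$ takes part before time $s$. This gives
\[
\bP(Y(s)>\eps x/2)\ge\tfrac12\int_0^s\bL(\eps x)e^{-(s-a)\bL(\eps x)}da\ge q/8 .
\]

In the remaining case put $\theta=z/x$ and $W_j=s\int_{[0,\eps x]}y^{j-1}\Lambda(dy)$. Then
\[
\tfrac12\le\sum_{j\ge1}\theta^jW_j/j!\le1 .
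\]
As $W_j\le(\eps x)^{j-1}W_1$ and $\eps z>1$, the $j$th term is at most $(\eps z)^j/j!$. This is at most $2^{-j}$ for $j>6\eps z$. Hence some $j\le6\eps z$ has $\theta^jW_j/j!\ge8^{-j}$. Let $n=kj$ be the least multiple of $j$ with $n\ge\eps z$. Then $n\le7\eps z\leq z$ and $nx\le1$.

Define light lineages by $x(a)\equiv\eps x$. Let $Y'\le Y(s)$ be the frequency of light lineages in the block of $1$ at time $s$ if lineage $1$ is light, and let $Y'=0$ otherwise. By de Finetti's theorem, $\E Y'^{\,m}$ is the probability that lineages $1,\dots,m+1$ are light and in one block. By \eqref{history} and \eqref{count},
\[
\E Y'^{\,2n}\le(2n+1)!\,(16/\theta)^{2n}.
\]

For a lower bound on $\E Y'^{\,n}$, keep only the histories made of $k$ mergers of $j+1$ blocks each. The number of such ordered histories is
\[
\prod_{i=0}^{k-1}\binom{n+1-ij}{j+1}\ge\frac{n!\,k!}{((j+1)!)^k}.
\]
Each prescribed merger occurs through an event of size at most $\eps x$ at rate at least $(1-\eps x)^nW_j/s\ge W_j/(2s)$. The total rate of mergers and of events destroying lightness, multiplied by $s$, is at most $n^2W_1+(n+1)s\bL(\eps x)$. This is at most $3n$, since $W_1\le x/z$ and $s\bL(\eps x)\le1/(e^{\eps z}-1)\le1$. The ordered merger times have volume $s^k/k!$. Thus
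\[
\E Y'^{\,n}\ge e^{-3n}\,n!\,\Big(\frac{W_j}{2(j+1)!}\Big)^k\ge n!\,(32e^3\theta)^{-n}.
\]
The Paley-Zygmund inequality for $Y'^{\,n}$ now gives $\bP(Y'>c_1n/\theta)\ge e^{-C_1n}$, with absolute constants $c_1>0$ and $C_1\ge1$. Take $\eps=1/(7C_1)$. Then $C_1n\le z$ and $n/\theta\ge\eps x$, as required.
\end{proof}

\section{The lookdown construction}\label{s3}

We realize $Z$ by the lookdown particles $X_1(t),X_2(t),\dots$ of Donnelly and Kurtz \cite{DK}; see also \cite[Section 3]{HZ}. Almost surely, for all $t$, their empirical measures converge to $Z_t$. The process $Z$ is c\`adl\`ag, and its jumps have the form $Z_t=(1-y)Z_{t-}+y\delta_\xi$ with $y<1$. In particular $S(Z_{t-})\subseteq S(Z_t)$.

\subsection{The population at a fixed time}
Read backwards from a fixed $t$, the construction is as follows. Run $\Pi$, and move the block of rank $l$ with the increments of the $l$th of a sequence of independent Brownian motions. Let $\eta_i(s)$ be the displacement of lineage $i$ during $[0,s]$. Give the blocks of $\Pi(t)$ independent positions with law $\mu$. Then $X_i(t)$ is the position of the block containing $i$, plus $\eta_i(t)$. Let $\cG_s$ be generated by the events and Brownian increments in $(0,s]$.

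The blocks of $\Pi(s_n)$ form \emph{generation} $n$. For such a block $B$, let $S_B$ be the closure of $\{X_i(t):i\in B\}$, and let $\xi_B=X_i(t)-\eta_i(s_n)$, $i\in B$, be the position of its ancestor. Almost surely $S(Z_t)=\bigcup_BS_B$. The shape $S_B-\xi_B$ is $\cG_{s_n}$-measurable and is defined without reference to $t$ or $\mu$.

A block of generation $m$ moves further than $mr_m$ during $[s_m,s_{m-1}]$ with conditional probability at most $Ce^{-cm^2}$. Summing over blocks and over $m>n$ with \eqref{blocks}, we get
\begin{equation}\label{disp}
\bP\Big(\sup_i\sup_{a\le s_n}|\eta_i(a)|>(n+2)r_n\Big)\le Cs_n .
\end{equation}
Hence the sets $S_B$ are compact, and their maximal diameter tends to zero as $n\to\infty$.

\subsection{Uniform estimates in time}
We use three published facts.

First, the ancestors at time $u$ of the particles at time $u+s$ occupy the lowest levels, and their number has the law of $\#\Pi(s)$; see \cite{DK,LZ12}.

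Second, let $T_m$ be the time at which $\Pi$ first has at most $m$ blocks. Liu and Zhou \cite{LZ15} proved the following if $\E T_m=O(m^{-\beta})$ for some $\beta>0$. For each $T$, almost surely, for all sufficiently small $a$ and all $t\in[a,T]$,
\begin{equation}\label{modulus}
\text{every particle at time $t$ is within $C\sqrt{a\log(1/a)}$ of its ancestor at time $t-a$.}
\end{equation}
The hypothesis holds with $\beta=\alpha-1$, by \eqref{vscale}, \eqref{blocks} and \eqref{submult}.

Third, consider the Moran model with $n$ Brownian particles. Each $J\subseteq\{1,\dots,n\}$ with $\#J\ge2$ is chosen at rate $\int y^{\#J-2}(1-y)^{n-\#J}\Lambda(dy)$. A uniform parent in $J$ then replaces the other members of $J$ by copies of itself. By \cite[Theorem 1.1]{DK}, the empirical measure of the first $n$ lookdown levels, jointly with the event times and the numbers $\#J$, has the same law as in this model. In this subsection $X(t)\in(\R^d)^n$ is the Moran configuration. By symmetry, the mean number of descendants of a given particle at any later time is one.

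\begin{lemma}\label{TV}
For $s\le1$ and $0<\tau\le s^2/4$, and any $n$ and initial configuration, the laws of $X(s)$ and $X(s+\tau)$ are within total variation distance $Cv(s)^2\sqrt\tau$.
\end{lemma}

\begin{proof}
In both cases condition on the genealogy and the displacements during the last $s/2$ units of time, and let $m$ be the number of ancestors. It remains to compare the positions of $m$ uniformly chosen distinct particles at times $s/2$ and $s/2+\tau$. Put $\eps=\sqrt\tau$ and trace both samples back to time $s/2-\eps$. Except with probability $Cm^2\eps$ there is no merger. Given no merger, each sample consists of $m$ uniformly chosen distinct particles at that time, with independent Gaussian displacements. The variances are $\eps$ and $\eps+\tau$ respectively, so the displacements are within distance $Cm\tau/\eps=Cm\eps$. Now use \eqref{blocks}.
\end{proof}

Call a bounded symmetric function $H$ on $(\R^d)^n$ \emph{$\ell$-Lipschitz} if changing one coordinate changes $H$ by at most $\ell/n$. The Moran semigroup preserves this property. Fix a horizon $a$. We realize the model on $[0,a]$ by giving each particle an initial Brownian path, and attaching to each event new Brownian paths for the replaced particles. Let $D(u,e)$ be the expected change in $H(X(a))$ caused by inserting the event $e$ at time $u$, given the initial paths and all earlier events with their paths. Let $\bar D(u,e)$ be its average over the new paths of $e$.

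\begin{lemma}\label{conc}
Let $H$ be $\ell$-Lipschitz, and let $\theta>0$ satisfy $\theta^2\ell^2\le n$. Suppose that $\bar D\le p(\#J)+1/\theta$ always, where $0\le p(j)\le\ell j/n$. Let $R$ be the sum of $p(\#J)$ over the events in $(0,a]$. For any initial configuration,
\[
\E\exp\big(\theta\big[H(X(a))-\E H(X(a))-R\big]\big)\le\exp\big(C\theta^2\ell^2(a+1/n)\big).
\]
\end{lemma}

\begin{proof}
Inserting an event affects only the descendants of the replaced particles, so $|D|\le\ell\#J/n$. Likewise, changing one initial or new path changes the relevant conditional mean by at most $\ell/n$. Let $H_0$ be the mean of $H(X(a))$ given the initial paths. The bounded differences inequality \cite{McD} gives
\[
\E e^{\theta(H_0-\E H_0)}\le e^{\theta^2\ell^2/(8n)} .
\]
It also shows that the average of $e^{\theta(D-\bar D)}$ over the new paths is at most $e^{y_1}$, where $y_1=\theta^2\ell^2\#J/(8n^2)\le1/8$.

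The events form a Poisson process of finite intensity, and $H(X(a))-H_0$ is the compensated sum of $D$ over them. By the exponential martingale of this sum, it suffices to bound the integral of $e^{\theta(D-p)}-1-\theta D$ against the intensity by $C\theta^2\ell^2a$. Put $y_2=\theta(\bar D-p)\le1$. The average of the integrand over the new paths is at most
\[
e^{y_1+y_2}-1-y_2\le y_1+(y_1+y_2)^2\le C\theta^2\ell^2(\#J/n)^2 .
\]
Finally, the rates of the sets $J$, weighted by $\#J(\#J-1)$, sum to $\sigma n(n-1)$.
\end{proof}

Fix an integer $A_1\ge3$ so large that $\tau_k:=s_k^{A_1}$ satisfies $v(s_k)^2\sqrt{\tau_k}\le Cs_k$. Let $T,M>0$, $\kappa\in(0,1/4]$, $2\le k_0<K$ and $n\ge4^K$. Let $\Psi:(\R^d)^n\to[0,M]$ be symmetric and measurable, and put $G_s(x)=\E_x\Psi(X(s))$. Set $H_k=G_{s_{k+1}}$ for $k<K$ and $H_K=\Psi$. We consider two alternative hypotheses.
\begin{enumerate}
\item[(A)] $\kappa=1/4$ and $\Psi$ is $1$-Lipschitz.
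\item[(B)] For $k_0\le k\le K$, the function $H_k$ is $s_k^{-1/4}$-Lipschitz and has $\bar D\le s_k^\kappa$ for every horizon $a\le s_k$.
\end{enumerate}
Under (A), let $R^n(t)$ be the sum of $\#J/n$ over the events at times $t'\in(t-2s_{k_0},t]$ with $(\#J/n)^4>s_K\vee\frac{t-t'}2$. Under (B), let $R^n(t)=0$.

\begin{proposition}\label{chain}
Assume \textup{(A)} or \textup{(B)}. With probability at least $1-e(k_0)$, for all multiples $t$ of $s_K$ in $[2s_{k_0},T]$,
\[
\Psi(X(t))\le\max_uG_{s_{k_0}}(X(u))+e(k_0)+R^n(t),
\]
where $u$ runs over the multiples of $\tau_{k_0}$ in $[0,T]$. Here $e(k_0)$ depends only on $k_0,\Lambda,d,T,M,\kappa$, and tends to zero as $k_0\to\infty$.
\end{proposition}

\begin{proof}
For $k_0\le k\le K$ let $u_k$ be the largest multiple of $\tau_k$ not exceeding $t-s_k$. Thus $u_K=t-s_K$. Put $u_{K+1}=t$ and $a_k=u_{k+1}-u_k\in(0,s_k]$. For $k<K$ we have $|a_k+s_{k+1}-s_k|\le\tau_k$. So Lemma~\ref{TV} gives, for every $k\le K$,
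\[
H_k(X(u_{k+1}))-G_{s_k}(X(u_k))\le H_k(X(u_{k+1}))-\E\big[H_k(X(u_{k+1}))\,\big|\,X(u_k)\big]+CMs_k .
\]
Apply Lemma~\ref{conc} with $\theta=s_k^{-\kappa}$. Take $p(j)=(j/n)1\{j/n>s_k^{1/4}\}$ under (A), and $p=0$ under (B). The centred term exceeds $s_k^{\kappa/2}+R$ with probability at most $C\exp(-s_k^{-\kappa/2})$, where $R$ refers to the events in $(u_k,u_{k+1}]$. As $t$ varies, the pair $(u_k,u_{k+1})$ takes at most $(1+T/\tau_{k+1})^2$ values. Take a union bound over these pairs and over $k\ge k_0$, and sum the displayed inequalities. The left sides telescope, and the terms $R$ add up to at most $R^n(t)$.
\end{proof}

\section{Proof of main results}\label{s4}

Let $h$ be a regular gauge, and write $h_n=h(r_n)$ and $q_n=q(s_n,h_n)$. Regularity gives $h(\lambda r)\le\lambda^dh(r)$ for $\lambda\ge1$.

\subsection{Covering the support}
Fix $\delta,M>0$ and put $\cC=\cH^h_\delta\wedge M$. This set function is monotone, countably subadditive and translation invariant, and $\cC(E)\le h(\diam E)$ if $\diam E<\delta$. For compact sets, finite open covers suffice. Thus $\cC$ is upper semicontinuous on compact sets, and $\cC(E^\rho)\downarrow\cC(E)$ as $\rho\downarrow0$, where $E^\rho$ is the closed $\rho$-neighbourhood. For $N\in\N\cup\{\infty\}$ put $\rho=r_N$, with $r_\infty=0$, and define
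\[
b_n^N=\E\sum_{B\text{ in generation }n}\cC(S_B^\rho).
\]
By subadditivity $b^N_n$ is nondecreasing in $n$. The following lemma is the main estimate.

\begin{lemma}\label{loss}
There are $C_0=C_0(\Lambda,d)\ge1$, $n_0=n_0(\Lambda,d,\delta)$ and, for each $N$, a nondecreasing sequence $\beta_n\ge b_n^N$ with the following properties. If $n_0\le n\le N$, then $\beta_n\le C_0h_nv(s_n)$. If in addition $\beta_n\ge C_0$, then
\begin{equation}\label{sum}
\sum_{n+\log_2\beta_n<m\le N}q_m\le C_0\,\beta_n^{-1/d}.
\end{equation}
\end{lemma}

\begin{proof}
Drop the superscript $N$. Put $\theta=1/(2\Gamma)\le1/8$ and $\beta_n=\sum_{j\ge0}\theta^jb_{n+j}$. This is finite because $b_n\le CM\Gamma^n$.

\emph{Localization.} Let $\mathcal N$ be a standard Gaussian vector. Choose $A\ge1$ so that $\eps_j:=\bP(\sqrt3|\mathcal N|>Aj)\le(\theta/4)^j$ for all $j\ge1$, and choose $n_0$ with $6Ar_{n_0}<\delta$. A block of generation $n+j$ is \emph{$n$-bad} if its displacement during $[s_{n+j},s_{n+j-1}]$ exceeds $Ajr_{n+j}$. Given $\Pi$ and $\cG_{s_{n+j}}$, this has probability $\eps_j$. By \eqref{blocks} there are finitely many $n$-bad blocks.

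Let $B$ be in generation $n\ge n_0$. If $i\in B$ belongs to no $n$-bad block, then $|\eta_i(s_n)|\le2Ar_n$. Let $R_B$ be the sum of $\cC(S_{B'}^\rho)$ over the $n$-bad blocks $B'\subseteq B$. Then
\begin{equation}\label{local}
\cC(S_B^\rho)\le h(4Ar_n+2\rho)+R_B,\qquad \E\sum_BR_B=\sum_{j\ge1}\eps_jb_{n+j}=:T_n\le\frac{\beta_{n+1}}4 .
\end{equation}
Put $\hat h_n=h(6Ar_n)$. For $n\le N$ and $m\ge n$ we have $h(4Ar_m+2\rho)\le\hat h_n$. Apply \eqref{local} to each generation $n+j$, and use $\beta_{n+i}\le\theta^{-i}\beta_n$. This gives
\[
\beta_n\le C\hat h_n\sum_{j\geq0}\theta^jv(s_{n+j})+\sum_{i\geq1}\eps_i\beta_{n+i}\le Ch_nv(s_n)+\beta_n/3,
\]
which proves the first assertion.

\emph{Loss in one generation.} Let $n_0\le n<N$. Below, $B'$ runs over the blocks of generation $n+1$ contained in $B$. Subadditivity and \eqref{local} give
\[
\sum_{B'}\cC(S_{B'}^\rho)-\cC(S_B^\rho)\ge(U_B-\hat h_n)_+,\qquad U_B:=\sum_{B'}\cC(S_{B'}^\rho)-R_B .
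\]
Condition on the paintbox $(P_j)$ for the interval $(s_{n+1},s_n]$. Each block of generation $n+1$ falls into box $j$ with probability $P_j$, independently of $\cG_{s_{n+1}}$. Whatever its box, it is $n$-bad with probability $\eps_1$. The badness of later generations is $\cG_{s_{n+1}}$-measurable. So the variable $U$ of box $j$, taken as zero if the box is empty, has conditional mean $P_j(b_{n+1}-T_n)$. By Jensen's inequality,
\[
\beta_{n+1}-\beta_n\ge b_{n+1}-b_n\ge\E\sum_j\big(P_j(b_{n+1}-T_n)-\hat h_n\big)_+ .
\]
If $b_{n+1}>\beta_{n+1}/2$, then $b_{n+1}-T_n\ge\beta_{n+1}/4$, and therefore
\begin{equation}\label{step}
\beta_{n+1}-\beta_n\ge\tfrac18\,\beta_{n+1}\,\bP\big(Y(3s_{n+1})>8\hat h_n/\beta_{n+1}\big).
\end{equation}
Otherwise $\beta_{n+1}-\beta_n=(1-\theta)\beta_{n+1}-b_n\ge\beta_{n+1}/8$, so \eqref{step} holds in this case too.

\emph{Summation.} For $n_0<k\le N$ with $\beta_k>0$, put $f_k=1-\beta_{k-1}/\beta_k$ and $x_k=C_1h_k/\beta_k$. If $C_1\geq1$ is large enough, \eqref{step} and Lemma~\ref{tail} give $q(s_k,x_k)\le C(f_k+r_k)$. The first assertion gives $x_k\ge c/v(s_k)$, so $s_kL(x_k)\le C$.

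Let $J_k=\lfloor d^{-1}\log_2(\beta_k/C_1)\rfloor$. For $0\le j\le J_k$ we have $x_k\le2^{-jd}h_k\le h_{k+j}$. Lemma~\ref{qlemma}(b) then yields
\[
q_{k+j}\le Ce^{-j}(f_k+r_k)\qquad(0\le j\le J_k).
\]
Suppose that $\beta_n\ge C_1$. Each $m$ with $n+J_n<m\le N$ satisfies $k-1+J_{k-1}<m\le k+J_k$ for some $k\in(n,N]$. Thus $m=k+j$ with $J_{k-1}\le j\le J_k$, and
\[
\sum_{n+J_n<m\le N}q_m\le C\sum_{n<k\le N}\beta_{k-1}^{-1/d}(f_k+r_k)\le C\beta_n^{-1/d}.
\]
The last step uses $\beta_{k-1}^{-1/d}f_k\le d\,(\beta_{k-1}^{-1/d}-\beta_k^{-1/d})$. Since $J_n\le\log_2\beta_n$, this proves \eqref{sum}.
\end{proof}

\begin{proposition}\label{fixed}
The limit $c(h):=\lim_nb_n^\infty$ does not depend on $\delta$ or $M$. If $\sum q_n=\infty$, then $c(h)\le C_0$. For each $t>0$ we have $\cH^h(S(Z_t))\le c(h)$ almost surely. If $h(r)/r^d\to\infty$, then \eqref{identity} holds almost surely.
\end{proposition}

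\begin{proof}
Let $\Phi_m$ be the sum of $\cC(S_{B'})$ over generation $m$. For a block $B$ of an earlier generation, let $\Phi_m(B)$ be the sum over $B'\subseteq B$. Both increase with $m$. A cover of $S_{B'}$ may be intersected with $S_{B'}$, and the diameters of these sets tend to zero. So the limits $\Phi_\infty$ and $\Phi_\infty(B)$ do not depend on $\delta$ or $M$, and they bound $\cH^h(S(Z_t))$ and $\cH^h(S_B)$ from above.

The variable $\Phi_\infty$ is $\cG_{s_m}$-measurable for every $m$. The noises on the intervals $(s_{m+1},s_m]$ are independent, so Kolmogorov's zero-one law gives $\Phi_\infty=c(h)$ almost surely. If $\sum q_n=\infty$, then \eqref{sum} with $N=\infty$ forces $\beta_n<C_0$ for all $n\geq n_0$.

Now suppose that $h(r)/r^d\to\infty$, so that sets of finite $\cH^h$ measure are Lebesgue null. We claim that two blocks of generation $n$ whose sets have finite measure overlap in an $\cH^h$-null set. It suffices to consider two blocks of generation $n+1$ lying in distinct blocks of generation $n$. Condition on $\Pi$, on $\cG_{s_{n+1}}$ and on the ancestral positions in generation $n$. The two sets are then fixed shapes with independent Gaussian translations, and the claim follows from Fubini's theorem. Thus on $\{\cH^h(S(Z_t))<\infty\}$ we have $\Phi_n\le\sum_B\cH^h(S_B)=\cH^h(S(Z_t))$. Hence $\cH^h(S(Z_t))=c(h)$ in all cases. If $c(h)<\infty$, it also follows that $\cH^h(S_B)=\Phi_\infty(B)$ for every $B$.

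Assume that $c(h)<\infty$ and fix $n$. For $B'$ in generation $m>n$ put $y_{B'}=\cC(S_{B'})-c(h)|B'|$. Condition on $\cG_{s_m}$ and on the paintbox for $(s_m,s_n]$, which has $I_m$ boxes, say. The sum of the $y_{B'}$ in box $j$ has mean $P_j(\Phi_m-c(h))$ and variance at most $P_j\sum y_{B'}^2$. So the conditional mean of $\sum_B\big|\Phi_m(B)-c(h)|B|\big|$ is at most
\[
|\Phi_m-c(h)|+\Big(I_m\sum y_{B'}^2\Big)^{1/2}.
\]
This tends to zero in probability, because $(I_m)$ is tight, $\max\cC(S_{B'})\to0$ and $\E\sum|B'|^2\le\sigma s_m$. Therefore $\cH^h(S_B)=c(h)|B|$ for every block. Both $\cH^h(\cdot\cap S(Z_t))$ and $c(h)Z_t$ are then the weak limit of $c(h)\sum_B|B|\delta_{\xi_B}$. Finally, $Z_t=Z_{t-}$ almost surely.
\end{proof}

\subsection{Distributing the mass}
For $\chi>0$ and a probability measure $\nu$, define
\[
\Delta^\chi_\delta(\nu)=\sup\Big\{\nu\Big(\bigcup_iU_i\Big)-\chi^{-1}\sum_ih(\diam U_i)\Big\}\in[0,1].
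\]
The supremum is over finite, possibly empty, families of open sets of diameter less than $\delta$. This functional is lower semicontinuous, and it decreases to a limit $\Delta_0^\chi(\nu)$ as $\delta\downarrow0$. Covering compact sets shows that
\begin{equation}\label{dom}
\Delta^\chi_0(\nu)=0\quad\Longrightarrow\quad\chi\,\nu(E)\le\cH^h(E)\ \text{ for every Borel set }E .
\end{equation}

\begin{proposition}\label{lower}
There is $\chi_d>0$, depending only on $d$, with the following property. If $h(r)/r^d\to\infty$ and $\sum q_n<\infty$, then $\Delta^{\chi_d}_0(Z_t)=0$ almost surely for each $t>0$.
\end{proposition}

\begin{proof}
Take $n_1$ with $Q_1:=\sum_{n\ge n_1}q_n\le1/2$. We show that $\E\Delta_0^{\chi_d}(Z_t)\le2Q_1$ for $t=s_{n_1}$ and every $\mu$. By the Markov property the same bound then holds for all larger $t$, and we may let $n_1\to\infty$.

Define light lineages by $x(a)=h_n$ on $(s_{n+1},s_n]$, $n\ge n_1$. Let $\nu\le Z_t$ be the limiting empirical measure of the particles with light lineages, each of the first $m$ particles having weight $1/m$. Lemma~\ref{qlemma}(a) gives $s_n\bL(h_n)\le2q_n$ for $n\geq n_1$, so $\E\nu(\R^d)\ge1-2Q_1$.

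\emph{Choice of scales.} The sequence $g_n=h_n/r_n^d$ increases to infinity. Put
\[
I_p=\{n\ge n_1:2^p\le g_n<2^{p+1}\},\qquad e_p=\sum_{n\in I_p}q_n,\qquad\eps_p=2^{-p}+\sum_{i\ge0}2^{-i}e_{p-i}.
\]
Then $\sum_{p\ge1}\eps_p<\infty$. Let $p$ be large with $I_p$ nonempty, and put $k=k_p=\max I_p$ and $\zeta=\frac12\log(1/\eps_p)$. Note that $0<\zeta\le p$ and $\zeta\le z(s_k,h_k)$.

\emph{Moments.} Let $Q$ be a half-open dyadic cube of side $r_k$, and let $(\mathsf P_a)$ be the Brownian semigroup. Put $w_n=2^{-(k-n)d}$. Then $\mathsf P_a1_Q\le w(a)$, where $w(a)=w_n$ on $(s_{n+1},s_n]$ for $n<k$, and $w(a)=1$ on $(0,s_k]$.

Given the genealogy, the probability that all the leaves of one tree lie in $Q$ is at most $\mu\mathsf P_t(Q)\prod_{\mathsf v}w(a_{\mathsf v})^{j_{\mathsf v}}$. This follows by induction from the leaves: at each merger, bound all but one of the factors $\mathsf P_a1_Q$ by $w(a)$. By de Finetti's theorem and \eqref{history},
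\begin{equation}\label{moment}
\E\,\nu(Q)^{m+1}\le\sum_{\text{forests}}\big(\mu\mathsf P_t(Q)\big)^{\#\text{trees}}\prod_{\mathsf v}W_{j_{\mathsf v}},\qquad W_j=\sum_{n=n_1}^ks_nw_n^j\int_{[0,h_n]}y^{j-1}\Lambda(dy),
\end{equation}
where the forests have $m+1$ labelled leaves. With $\theta=\zeta/h_k$ we have
\[
\sum_{j\ge1}\frac{\theta^jW_j}{j!}=\int\sum_{n_1\le n\le k:\ h_n\ge y}s_n\big(e^{\theta w_ny}-1\big)\frac{\Lambda(dy)}y .
\]
When $n$ decreases by one, convexity shows that the summand is multiplied by at most $4\cdot2^{-d}\le1/2$. This is where $d\ge3$ is used. So the inner sum is at most twice its term of largest index.

The sizes $y\le h_k$ therefore contribute at most $2s_kF(\zeta,h_k)\le2$. The sizes in $(h_n,h_{n-1}]$, where $n_1<n\le k$, contribute at most
\[
2s_{n-1}\bL(h_n)\,e^{\zeta g_{n-1}/g_k}\le16\,q_ne^{\zeta g_n/g_k}.
\]
For $n\in I_{p-i}$ we have $g_n/g_k\le1\wedge2^{1-i}$. In $\sum_nq_ne^{\zeta g_n/g_k}$, the indices $i$ with $2^i\ge2\zeta$ contribute at most $eQ_1\le2$. The others contribute at most $\sum_{2^i<2\zeta}2^i\eps_pe^\zeta\le4\zeta e^{-\zeta}\le2$. Thus $\sum_j\theta^jW_j/j!\le66$, and so $W_j\le j!\,\kappa^j$ with $\kappa=66h_k/\zeta$.

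For large $p$ we also have $\mu\mathsf P_t(Q)\le2^{n_1d}h_k/g_k\le\kappa$. Join the trees of a forest to a new root if there are at least two of them. Then \eqref{moment} and \eqref{count} give
\[
\E\nu(Q)^{m+1}\le2\,\mu\mathsf P_t(Q)\,(m+1)!\,(16\kappa)^m,\qquad\text{so}\qquad\E\sum_Q\nu(Q)\,e^{\nu(Q)/(32\kappa)}\le8 .
\]
Put $C_2=64\cdot66$. The cubes with $\nu(Q)>C_2h_k$ have expected total $\nu$-mass at most $8e^{-2\zeta}=8\eps_p$.

\emph{Conclusion.} Let $E_l$ be the set of points which avoid these cubes for all $p\ge l$. By the Borel-Cantelli lemma, $\nu(E_l)\uparrow\nu(\R^d)$ almost surely. Let $U$ have diameter in $(r_{n+1},r_n]$, with $n\in I_p$ and $p\ge l$. It meets at most $2^d2^{(k_p-n)d}$ cubes of side $r_{k_p}$, so
\[
\nu(U\cap E_l)\le2^dC_2h_n\,g_{k_p}/g_n\le2^{2d+1}C_2\,h(\diam U).
\]
With $\chi_d=(2^{2d+1}C_2)^{-1}$ we get $\Delta_0^{\chi_d}(Z_t)\le1-\nu(E_l)$. Let $l\to\infty$ and take expectations.
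\end{proof}

\subsection{All times}
We first extend the domination of the mass to all times, and then the covering.

\begin{proposition}\label{alllower}
Suppose that $\Delta_0^\chi(Z_t)=0$ almost surely for each $t>0$. Then almost surely $\Delta^\chi_0(Z_{t-})=0$ for all $t>0$.
\end{proposition}

\begin{proof}
Fix $T$ and $k_0$. Choose $\delta$ so small that $\sum_u\E\Delta_\delta^\chi(Z_{u+s_{k_0}})<4^{-k_0}$, where $u$ is as in Proposition~\ref{chain}. The functional $\Delta^\chi_\delta$ is the supremum of countably many functions $\nu\mapsto\nu(\phi)-a$, with $\phi$ continuous, $0\le\phi\le1$ and $a\ge0$. Let $F_j$ be the maximum of zero and the first $j$ of these. Let $\Psi$ be $F_j$ evaluated at the empirical measure of the first $n$ levels. Then (A) holds with $M=1$.

Apply Proposition~\ref{chain} and let $n\to\infty$ with $j$ and $K$ fixed. At each fixed time, $\Psi(X(t))\to F_j(Z_t)$. The mean of $G_{s_{k_0}}(X(u))$ tends to $\E F_j(Z_{u+s_{k_0}})$. So for large $n$ the maximum over $u$ exceeds $2^{-k_0}$ with probability at most $2^{-k_0}$.

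Let $R_{k}(t)$ be the sum of the sizes $y$ of the events at times $t'\in(t-2s_{k},t]$ with $y^4\ge(t-t')/2$. We claim that $R^n(t)\le R_{k_0}(t)+o(1)$ in probability. Put $\eps=s_K^{1/4}$. There are finitely many events of size $y>\eps/2$, and for each of them $\#J/n\to y$. The expected number of smaller events with $\#J>\eps n$ tends to zero by dominated convergence, since such an event has $\#J>\eps n$ with probability at most $2y^2/\eps^2$ for large $n$. This proves the claim.

Now let $j,K\to\infty$, along which the resulting events decrease. Put $e'(k_0)=e(k_0)+2^{-k_0}$. With probability at least $1-e'(k_0)$ we have $\Delta_\delta^\chi(Z_t)\le e'(k_0)+R_{k_0}(t)$ for all dyadic $t\in[2s_{k_0},T]$. On this event, lower semicontinuity gives
\begin{equation}\label{left}
\Delta^\chi_0(Z_{t-})\le e'(k_0)+\limsup_{t''\uparrow t}R_{k_0}(t'')\qquad\text{for all }t\in(2s_{k_0},T].
\end{equation}
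Almost surely \eqref{left} holds for infinitely many $k_0$. It remains to show that its last term tends to zero for every $t$.

Events of size in $(2^{-m-1},2^{-m}]$ occur at rate at most $4^{m+1}\sigma$. Those counted in $R_k(t'')$ lie within $2\cdot16^{-m}$ of $t''$. The probability that some interval of this length in $[0,T]$ contains three of them is $O(16^m4^{-3m})$, which is summable. So for all large $m$, events of size at most $2^{-m}$ contribute at most $4\cdot2^{-m}$ to every $R_k(t'')$. Given $t$ and $m$, no larger event lies in $(t-3s_k,t)$ once $k$ is large. This completes the proof.
\end{proof}

\begin{proposition}\label{allupper}
Suppose that $\sum q_n=\infty$ and $h(r)=O(r^\gamma)$ for some $\gamma>0$. Then almost surely $\cH^h(S(Z_t))\le c(h)$ for all $t>0$.
\end{proposition}

\begin{proof}
Fix $T$, $\delta$ and $M>c(h)$. In this proof constants may depend on these and on $h$, but not on $N$. The partial sums of $q_m-m^{-2}$ tend to infinity, so they reach a new maximum at infinitely many indices $N$. For such $N$,
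\begin{equation}\label{record}
\sum_{m=j}^Nq_m\ge j^{-2}\qquad(1\le j\le N).
\end{equation}
We consider only these $N$. In particular $s_NL(h_N)\ge q_N\ge N^{-2}$, and so $h_Nv(s_N)\le CN^{2/(\alpha-1)}$.

We first show that, for some constant $A_2$,
\begin{equation}\label{poly}
b_k^N\le Ck^{A_2}\qquad(n_0\le k\le N).
\end{equation}
Take $\beta_k$ from Lemma~\ref{loss}. We may assume that $\beta_k\ge C_0$. Let $j$ be the least integer exceeding $k+\log_2\beta_k$. As $\beta_k\le C\Gamma^k$, we have $j\le Ck$. If $j\le N$, then \eqref{sum} and \eqref{record} give $\beta_k\le Cj^{2d}$. If $j>N$, then $\beta_k\le\beta_N\le Ch_Nv(s_N)\le Cj^{2/(\alpha-1)}$. This proves \eqref{poly}.

\emph{Reduction to finitely many particles.} Put $K=N+\lceil\log_2N\rceil$ and $n=\lceil C_3v(s_K/N^2)\rceil$, where $C_3$ is twice the constant in \eqref{blocks}. By \eqref{submult}, $\bP(\#\Pi(s_K)>n)\le2^{-N^2}$. By \eqref{vscale}, for large $N$ and after enlarging $A_2$,
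\begin{equation}\label{nbound}
n\ge4^K,\qquad n\,h(2r_N)\le CN^{A_2}.
\end{equation}
Define $\Psi(x_1,\dots,x_n)=\cC(\{x_1,\dots,x_n\}^{r_N})$.

Given $t\in[2s_K,T]$, choose a multiple $u$ of $s_K$ with $s_K\le t-u\le2s_K$. With probability tending to one, simultaneously for all such $t$, every particle at time $t$ descends from one of the first $n$ levels at time $u$. By \eqref{modulus}, with probability tending to one it is also within $r_N$ of that ancestor, because $r_K\sqrt K=o(r_N)$. On these events
\begin{equation}\label{reduce}
\cC(S(Z_t))\le\Psi(X_1(u),\dots,X_n(u)).
\end{equation}

\emph{Verification of} (B). In the Moran model, a given initial particle is the ancestor of a given block with probability $1/n$, independently of the shapes. Moving that particle changes $\Psi$ by at most the content of the $r_N$-neighbourhood of the block. Hence $G_{s_{k+1}}$ is $b^N_{k+1}$-Lipschitz. Moreover $\Psi$, and hence every $G_s$, is $nh(2r_N)$-Lipschitz. We use \eqref{poly} for $k<N$ and \eqref{nbound} for $k\ge N$. Thus $H_k$ is $Ck^{A_2}$-Lipschitz for $k_0\le k\le K$.

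To bound $\bar D$ for $H_k$, continue the model beyond the horizon with new randomness until $\Psi$ is evaluated. This is less than $s_{k-1}$ after the inserted event. The insertion increases $\Psi$ by at most the content of the $r_N$-neighbourhood of the descendants of the replaced particles. These descendants start from the position of the parent, and use only Brownian increments which are averaged out in $\bar D$. By \eqref{disp}, they all lie within $(k+1)r_{k-1}$ of that position, except with probability $Cs_k$. Also $r_N\le2kr_k$ for $k\le K$. So for large $k$,
\[
\bar D\le h(Ckr_k)+CMs_k\le s_k^\kappa,\qquad\kappa=(\gamma\wedge1)/4 .
\]
Thus (B) holds for all $k_0$ beyond a threshold which does not depend on $N$.

\emph{Conclusion.} By subadditivity, $G_{s_{k_0}}\le b^N_{k_0}$ everywhere. Proposition~\ref{chain} and \eqref{reduce} show that, with probability at least $1-e(k_0)-o(1)$ as $N\to\infty$,
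\[
\cC(S(Z_t))\le b_{k_0}^N+e(k_0)\qquad\text{for all }t\in[3s_{k_0},T].
\]
As $N\to\infty$ we have $b^N_{k_0}\downarrow b^\infty_{k_0}\le c(h)$. Letting $k_0\to\infty$ next, we obtain $\cC(S(Z_t))\le c(h)$ for all $t\in(0,T]$, almost surely. Since $M>c(h)$, the same bound holds for $\cH_\delta^h$. Finally let $\delta\downarrow0$ and $T\uparrow\infty$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{fixed} gives \eqref{identity} at fixed times. Clearly $c(\lambda h)=\lambda c(h)$. If $0<\lambda<\lambda(h)$, Proposition~\ref{fixed} applied to $\lambda h$ gives $c(h)\le C_0/\lambda$. If $\lambda>\lambda(h)$, Proposition~\ref{lower} applied to $\lambda h$ gives $\Delta_0^{\chi_d/\lambda}(Z_t)=0$, and so $c(h)\ge\chi_d/\lambda$ by \eqref{dom}. This proves \eqref{test}.

We turn to all times. If $c(h)=\infty$, then $\lambda(h)=0$, so the hypothesis of Proposition~\ref{alllower} holds for arbitrarily large $\chi$. Since $Z_{t-}(S(Z_t))=1$, \eqref{dom} gives $\cH^h(S(Z_t))=\infty$ for all $t>0$.

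If $c(h)<\infty$, then $\lambda(h)>0$. Proposition~\ref{allupper}, applied to a multiple of $h$, gives $\cH^h(S(Z_t))\le c(h)$ for all $t>0$. This settles the case $c(h)=0$.

Suppose finally that $0<c(h)<\infty$. Fix $t$ and write $S=S(Z_t)$. For a Borel set $E$ we have $\cH_\delta^h(S)\le\cH^h_\delta(E)+\cH^h(S\setminus E)$, and hence
\[
c(h)Z_t(E)=\cH^h(S\cap E)\le\cH_\delta^h(E)+\cH^h(S)-\cH^h_\delta(S).
\]
It follows that $\Delta_0^{c(h)}(Z_t)=0$ almost surely. By Proposition~\ref{alllower} and \eqref{dom}, almost surely
\[
c(h)Z_{t-}\le\cH^h(\,\cdot\cap S(Z_t))\qquad\text{for all }t>0 .
\]
The left side has total mass $c(h)$, and the right side has total mass at most $c(h)$. The two measures are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cases}]
(a) Here $h_n\asymp s_n\log n$ and $L(x)\asymp1/x$. Lemma~\ref{qlemma}(a) gives $z(s_n,\lambda h_n)\le C\lambda\log n$, so the series diverges for small $\lambda$. For large $\lambda$, apply Lemma~\ref{qlemma}(c) with $\zeta=2\log n$ and $u=\lambda h_n/\zeta\geq s_n$. It gives $q(s_n,\lambda h_n)\le n^{-2}+2s_n\bL(s_n)$. This is summable because $\int_0^1\bL(x)\,dx\le\sigma$.

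(b) We first show that
\begin{equation}\label{equiv}
\kappa_\psi<4\quad\Longleftrightarrow\quad\liminf_{x\downarrow0}\bL(x)/L(x)>0 .
\end{equation}
The function $4(e^{-w}-1+w)-(e^{-2w}-1+2w)$ has derivative $2(1-e^{-w})^2$, so it is comparable to $w\wedge w^3$. With $x=1/u$ this gives
\[
4-\frac{\psi(2u)}{\psi(u)}\asymp\frac{\tilde L(x)}{L(x)},\qquad\tilde L(x)=\int\Big(\frac1y\wedge\frac y{x^2}\Big)\Lambda(dy).
\]
We have $\tilde L\ge\bL$. For $\lambda\ge1$ we also have $\tilde L(\lambda x)\le\bL(x)+\lambda^{-2}L(x)$, so $\tilde L(\lambda x)/L(\lambda x)\le\lambda\bL(x)/L(x)+1/\lambda$. This proves \eqref{equiv}.

If $\kappa_\psi<4$, Lemma~\ref{qlemma}(a) now gives $q(s,x)\asymp1\wedge sL(x)$ for small $x$. By \eqref{Lscale}, $\lambda(h)$ is $0$ or $\infty$ according as $\sum s_nL(h_n)$ converges or diverges. This sum is comparable to the integral in (b).

(c) For $h(r)=r^d$ and any $\lambda>0$, \eqref{Lscale} gives $s_nL(\lambda h_n)\to\infty$, so $q(s_n,\lambda h_n)\to1$. By Proposition~\ref{fixed}, $S(Z_t)$ is Lebesgue null. Hence if $\kappa_\psi<4$, no regular gauge is exact, by (b). Comparison with $h^*$ shows that no gauge at all is exact.

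Suppose that $\kappa_\psi=4$. By \eqref{equiv} there are $x_k\to0$ with $\bL(x_k)/L(x_k)\to0$. Choose $n_k\to\infty$ so that $m_k=1/v(s_{n_k})$ satisfies $m_k/x_k\to\infty$ and $(m_k/x_k)\bL(x_k)/L(x_k)\to0$. By \eqref{Lscale} and \eqref{vscale}, $s_{n_k}\bL(x_k)\to0$. Hence $s_{n_k}\bL(\eps m_k)\to0$ for every $\eps>0$.

For integers $i>-n_k$ put $D_i=1\vee2^{-id}$ and $u_{k,i}=\lambda m_kD_i/(2+2|i|)$, where $\lambda\ge1$. Then
\[
s_{n_k+i}L(u_{k,i})\le C\lambda^{1-\alpha}(1+|i|)\,\vartheta^{|i|},\qquad\vartheta=\tfrac14\vee2^{2-d(\alpha-1)}<1 .
\]
Fix $\lambda$ so that this is at most $1/4$ for all $i$. By dominated convergence, $E_k:=\sum_is_{n_k+i}\bL(u_{k,i})\to0$. Pass to a subsequence, indexed by $k\ge3$, with $n_k$ strictly increasing and $\sum E_k<\infty$. Define
\[
h(r)=\inf_{k\ge3}\,m_k\,(\log k)\,(1\vee r2^{n_k})^d .
\]
By \eqref{vscale}, $m_k\le C4^{-k}$ and $m_k2^{n_kd}\to\infty$. So the infimum is attained for $r>0$, and $h$ is a regular gauge with $h(r)/r^d\to\infty$.

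For each $n$ there is a $k$ such that $\lambda h_n=\zeta u_{k,i}$, with $i=n-n_k$ and $\zeta=(2+2|i|)\log k$. Lemma~\ref{qlemma}(c) gives
\[
\sum_nq(s_n,\lambda h_n)\le\sum_{k\ge3}\Big(\sum_ik^{-2-2|i|}+2E_k\Big)<\infty .
\]
On the other hand, $h_{n_k}\le m_k\log k$. By Lemma~\ref{qlemma}(a), $z(s_{n_k},\lambda'h_{n_k})\le C\lambda'\log k$ for large $k$, so the series diverges for small $\lambda'$. Thus $0<\lambda(h)<\infty$.

Finally, $\sum q(s_n,\lambda'r_n)\le\sum\sigma r_n/\lambda'<\infty$ for every $\lambda'>0$. So the gauge $h(r)\wedge r$ has the same value of $\lambda(\cdot)$ as $h$. It is exact and satisfies all the hypotheses of Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} \textsc{Berestycki, J., Berestycki, N. and Limic, V.}, The $\Lambda$-coalescent speed of coming down from infinity. \textit{Ann. Probab.} \textbf{38} (2010), 207--233.

\bibitem{Ber} \textsc{Bertoin, J.}, \textit{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

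\bibitem{DH} \textsc{Dawson, D. and Hochberg, K.}, Wandering random measures in the Fleming-Viot model. \textit{Ann. Probab.} \textbf{10} (1982), 554--580.

\bibitem{DP} \textsc{Dawson, D. and Perkins, E.}, Historical processes. \textit{Mem. Amer. Math. Soc.} \textbf{93} (1991), no. 454.

\bibitem{DK} \textsc{Donnelly, P. and Kurtz, T.}, Particle representations for measure-valued population models. \textit{Ann. Probab.} \textbf{27} (1999), 166--205.

\bibitem{DD} \textsc{Duhalde, X. and Duquesne, T.}, Exact packing measure of the range of $\psi$-super Brownian motions. arXiv:1407.4913.

\bibitem{Duq} \textsc{Duquesne, T.}, Packing and Hausdorff measures of stable trees. arXiv:1001.5329.

\bibitem{DLG} \textsc{Duquesne, T. and Le Gall, J.-F.}, The Hausdorff measure of stable trees. \textit{ALEA} \textbf{1} (2006), 393--415.

\bibitem{Fal} \textsc{Falconer, K.}, Cut-set sums and tree processes. \textit{Proc. Amer. Math. Soc.} \textbf{101} (1987), 337--346.

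\bibitem{HM} \textsc{Hong, J. and Mytnik, L.}, Exceptional times of compact support for $\alpha$-stable superprocesses. arXiv:2610.34757.

\bibitem{HZ} \textsc{Hughes, T. and Zhou, X.}, Instantaneous support propagation for $\Lambda$-Fleming-Viot processes. arXiv:2203.02415.

\bibitem{LGP} \textsc{Le Gall, J.-F. and Perkins, E.}, The Hausdorff measure of the support of two-dimensional super-Brownian motion. \textit{Ann. Probab.} \textbf{23} (1995), 1719--1747.

\bibitem{LZ12} \textsc{Liu, H. and Zhou, X.}, The compact support property for the $\Lambda$-Fleming-Viot process with underlying Brownian motion. \textit{Electron. J. Probab.} \textbf{17} (2012), no. 73.

\bibitem{LZ15} \textsc{Liu, H. and Zhou, X.}, Some support properties for a class of $\Lambda$-Fleming-Viot processes. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{51} (2015), 1076--1101.

\bibitem{LZ22} \textsc{Liu, H. and Zhou, X.}, Exact modulus of continuities for $\Lambda$-Fleming-Viot processes with Brownian spatial motion. arXiv:2206.08840.

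\bibitem{McD} \textsc{McDiarmid, C.}, On the method of bounded differences. In \textit{Surveys in Combinatorics}, Cambridge University Press, 1989, 148--188.

\bibitem{P88} \textsc{Perkins, E.}, A space-time property of a class of measure-valued branching diffusions. \textit{Trans. Amer. Math. Soc.} \textbf{305} (1988), 743--795.

\bibitem{P89} \textsc{Perkins, E.}, The Hausdorff measure of the closed support of super-Brownian motion. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{25} (1989), 205--224.

\bibitem{Pit} \textsc{Pitman, J.}, Coalescents with multiple collisions. \textit{Ann. Probab.} \textbf{27} (1999), 1870--1902.

\bibitem{Wat} \textsc{Watanabe, T.}, Exact Hausdorff measure on the boundary of a Galton-Watson tree. \textit{Ann. Probab.} \textbf{35} (2007), 1007--1038.

\end{thebibliography}
\end{document}
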